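# A Rees valuation theorem for weak subintegral closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaffney and Vitulli showed that the weak subintegral closure of an ideal of finite colength on a variety in characteristic zero is detected by the family of all pairs of arcs. We prove that for every ideal $I$ of every Noetherian ring, finitely many pairs of discrete valuations detect the weak subintegral closures of all powers of $I$ at once. We bound the number of pairs and determine the unique minimal set of their centres. We deduce that if $I$ is generated by $s\ge2$ elements of a regular ring, then every associated prime of ${}^*(I^n)$ has height at most $2s-2$, and that this is sharp for every $s$. We also extend the formula ${}^*J=J+J_>$ to all characteristics.

## 1. Introduction

Let $I$ be an ideal of a commutative ring $A$. Following Vitulli and Leahy [VL], an element $h\in A$ lies in the *weak subintegral closure* ${}^*I$ if there are $N\ge0$ and $a_i\in I^i$ such that

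$$h^m+\sum_{i=1}^m\binom mi a_ih^{m-i}=0\qquad(N+1\le m\le 2N+1).\tag{1}$$

We have $I\subseteq{}^*I\subseteq\overline I$. For Noetherian $A$, put $I_>=\{h:\bar v_I(h)>1\}$, where $\bar v_I$ is the asymptotic Samuel function.

A *cross* is a ring
$$C=V_1\times_KV_2=\{(a_1,a_2)\in V_1\times V_2:\ \bar a_1=\bar a_2\},$$
where $V_1,V_2$ are discrete valuation rings (DVRs) with residue field $K$. A *cross of $A$* is a homomorphism $\varphi:A\to C$ to a cross. Its *branches* are the two maps $A\to V_i$. We write $IC$ for $\varphi(I)C$.

### Known results

Gaffney and Vitulli proved the following.

* **Valuative criterion** [GV, Theorems 5.8, 5.9]. Let $A$ be the local ring at a point of a variety over an algebraically closed field $k$ of characteristic zero, and let $I$ have finite colength. Then $h\in{}^*I$ if and only if $\varphi(h)\in IC_0$ for all local $k$-homomorphisms $\varphi:A\to C_0=k[[z]]\times_kk[[z]]$. There is also a complex-analytic version. Their formulation uses "relative closure"; see Section 7. They remark that for other ideals one must test at every point of $V(I)$.
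* **Minimal reductions** [GV, Theorem 4.6]. Let $(A,\mathfrak m)$ be Noetherian local with algebraically closed residue field of characteristic zero. If $J$ is a minimal reduction of an $\mathfrak m$-primary ideal, then ${}^*J=J+J_>$.

Testing by crosses, and the name, are due to Brenner, who announced such a test in [Br], a paper on algebras of finite type over a field. Epstein and Hochster [EH] studied the closure defined by all complete one-dimensional seminormal rings, and the ideal $I+I_>$. Ciupercă [Ci] applied weak normalization in graded extensions to Rees algebras over Noetherian rings, and removed a hypothesis from a theorem of [GV].

These valuative criteria use infinitely many tests. For integral closure much more is true. By Rees's valuation theorem ([Re], [HS, Ch. 10]), in any Noetherian ring one finite set of valuations determines all the ideals $\overline{I^n}$. We prove the corresponding theorem for weak subintegral closure.

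### New results

Let $A$ be Noetherian, and put
$$R=A[It,t^{-1}],\qquad u=t^{-1},\qquad G=R/uR=\operatorname{gr}_I(A).$$
We identify primes of $G$ with primes of $R$ containing $u$. For such a prime $P$, let $T_P$ be the completion of the strict henselization of $R_P$. Let $c(P)$ be the number of connected components of the punctured spectrum of $T_P$. Define
$$\Sigma(I)=\{P\in\operatorname{Spec}R:\ u\in P,\ \text{and}\ \operatorname{ht}P=1\ \text{or}\ c(P)\ge2\}.$$
We write $\operatorname{len}$ for length.

**Theorem A (finite valuative criterion).** *Let $I$ be any ideal of any Noetherian ring $A$. Then $\Sigma(I)\subseteq\operatorname{Ass}G$. There are crosses $\varphi_j:A\to C_j$ for $1\le j\le\nu$, where*
$$\nu=\sum_{P\in\Sigma(I)}\max\{1,c(P)-1\}\ \le\sum_{P\in\operatorname{Ass}G}\operatorname{len}H^0_P(G_P),$$
*such that the following are equivalent for all $n\ge1$ and $h\in A$:*

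1. *$h\in{}^*(I^n)$;*
2. *$\varphi(h)\in I^nC$ for every cross $\varphi:A\to C$;*
3. *$\varphi_j(h)\in I^nC_j$ for $j=1,\dots,\nu$.*

*For a parameter ideal of multiplicity $e\ge2$ in a Cohen–Macaulay local ring, $\nu\le e-1$. For every $e\geq 2$ and every positive dimension, there is such an ideal that needs $e-1$ crosses.*

There is no hypothesis on the characteristic, on reducedness, or on finiteness of normalization.

Suppose a branch induces a valuation $v:A\to\mathbb N\cup\{\infty\}$ with $0<v(I)<\infty$. Its *centre* is the homogeneous prime of $R$ spanned by the elements $at^n\in R$ with $v(a)>nv(I)$. This is the usual centre of $v$ on the exceptional divisor $\operatorname{Proj}G$.

**Theorem B (uniqueness of the centres).** *Suppose that $I$ lies in no minimal prime of $A$.*

1. *The centres of the branches of the crosses constructed for Theorem A are exactly the primes of $\Sigma(I)$. If any finite family of crosses determines all the ${}^*(I^n)$, as in Theorem A(3), then every prime of $\Sigma(I)$ is the centre of one of its branches.*
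2. *The sets $\operatorname{Ass}(A/{}^*(I^n))$ increase with $n$. For large $n$ they equal $\{P\cap A:P\in\Sigma(I)\}$.*

**Theorem C (height theorem).** *Let $I$ be generated by $s\ge2$ elements of a regular ring $A$, and let $\mathfrak p$ be an associated prime of $A/{}^*(I^n)$ for some $n$. Let $\ell$ be the analytic spread of $I_{\mathfrak p}$. Then*
$$\operatorname{ht}\mathfrak p\le s+\ell-2\le2s-2.$$
*For every pair $2\le\ell\le s$, there is a monomial ideal for which the first inequality is an equality.*

For comparison, associated primes of $\overline{I^n}$ in a regular ring have height at most $s$ [Mc, Ch. 4]. For $I$ itself there is no bound, even when $s=3$ [Kn]. In particular, the Rees valuations of $I$ do not suffice in Theorem A.

**Theorem D.** *Let $I$ be a proper ideal of a Noetherian ring $A$. Suppose that $A/\sqrt I$ contains a field of characteristic exponent $p$, and that $G_{\rm red}$ is weakly normal in its total ring of fractions. Let $q$ be the largest power of $p$ dividing one of the numbers $\operatorname{len}G_P$, $P\in\operatorname{Min}G$ (so $q=1$ in characteristic zero). Then for all $n\ge1$,*
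$${}^*(I^n)=\{h\in A:\ h^q\in I^{nq}+(I^{nq})_>\}.$$
*This applies to every parameter ideal $J$ of every Noetherian local ring, with $q$ the largest power of $p$ dividing $e(J)$. In particular, ${}^*J=J+J_>$ whenever $e(J)$ is nonzero in the residue field.*

Section 7 recovers the arc criterion in every characteristic and extends the finite criterion to modules.

The link between universal homeomorphisms and connectedness of punctured spectra is known. Case (ii) of Lemma 3.1 is a form of Kollár's criterion for topological normality [Ko], and Proposition 3.2(a) is a quantitative form of Hartshorne's connectedness theorem [Ha]. The contributions of this paper are the finite criterion with its bound, the description and minimality of its centres, the height theorem, and the general formula in Theorem D. We claim no novelty for the preliminaries in Section 2. Nor do we claim it for the following, which may overlap with [Ci]: the cancellation law (2), the bare fact that the associated primes increase and stabilize, and the formula ${}^*J=J+J_>$ in residue characteristic zero.

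## 2. Preliminaries

Let $R\subseteq S$ be any ring extension. An element $f\in S$ is *weakly subintegral* over $R$ if it satisfies a system (1) with all $a_i\in R$. By [RRS, Theorem 6.11], this holds if and only if $R\subseteq R[f]$ is integral, is bijective on spectra, and has purely inseparable residue field extensions. We use four standard consequences.

**(W1)** *Let $R\subseteq B$ be integral and $f\in B$. Then $f$ is weakly subintegral over $R$ if and only if $\alpha(f)=\beta(f)$ for any two homomorphisms $\alpha,\beta$ from $B$ to a field that agree on $R$. Equivalently, $f\otimes1-1\otimes f$ is nilpotent in $B\otimes_RB$* (cf. [Man]).

For $B=R[f]$ this is the usual characterization of radicial maps. The general case follows because maps to algebraically closed fields extend along integral extensions. Consequently the weakly subintegral elements of $S$ form a subring $W\supseteq R$.

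**(W2)** *Weak subintegrality is preserved by homomorphisms of ring extensions. If $\Omega\subseteq R$ is multiplicative, then $f\in S$ is weakly subintegral over $\Omega^{-1}R$ if and only if $sf\in W$ for some $s\in\Omega$.*

Apply the homomorphism to (1), or clear denominators in (1).

**(W3)** *If $R\to T$ is faithfully flat and $f\otimes1\in S\otimes_RT$ is weakly subintegral over $T$, then $f\in W$.*

Indeed $T[f\otimes 1]=R[f]\otimes_RT$, and both module-finiteness and the nilpotence in (W1) descend.

**(W4)** *For $R=A[It,t^{-1}]$ and $S=A[t,t^{-1}]$, we have $W=\bigoplus_{n\in\mathbb Z}{}^*(I^n)t^n$, where $I^n=A$ for $n\le0$.*

The integral closure $B$ of $R$ in $S$ is graded. A map $\alpha:B\to K$ to a field gives a map $\alpha_z:B\to K(z)$ that sends $b$ of degree $n$ to $\alpha(b)z^n$. If $\alpha,\beta$ agree on $R$, so do $\alpha_z,\beta_z$. Hence (W1) shows that $W$ is graded. Taking homogeneous components in (1) shows that $ht^n\in W$ if and only if $h\in{}^*(I^n)$.

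For a cross $C=V_1\times_KV_2$, let $\mathfrak m_i$ be the maximal ideal of $V_i$. Then $C$ is local with maximal ideal $\mathfrak m_1\times\mathfrak m_2$. Its total ring of fractions is $Q(C)=\operatorname{Frac}V_1\times\operatorname{Frac}V_2$.

**Lemma 2.1.** *Let $C$ be a cross and $\mathfrak a$ an ideal of $C$.*

*(a) Every element of $Q(C)$ that is weakly subintegral over $C$ lies in $C$.*

*(b) Either $\mathfrak a=\gamma C$ for a nonzerodivisor $\gamma$ (the invertible case), or $\mathfrak a=\mathfrak a_1\times\mathfrak a_2$ for ideals $\mathfrak a_i\subseteq\mathfrak m_i$ (the split case). In particular, $C$ is Noetherian.*

*(c) ${}^*\mathfrak a=\mathfrak a$.*

*Proof.* (a) Such an element is integral, so it lies in $V_1\times V_2$. Apply (W1) to the two residue maps $V_1\times V_2\to K$.

(b) We may assume $\mathfrak a$ is proper. Let $\mathfrak a_i$ be its image in $V_i$. If some $\mathfrak a_i$ is zero, then $\mathfrak a$ is split. Otherwise
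$$\mathfrak m_1\mathfrak a_1\times\mathfrak m_2\mathfrak a_2\subseteq\mathfrak a\subseteq\mathfrak a_1\times\mathfrak a_2,$$
and the quotient of the outer terms is $K^2$. The image of $\mathfrak a$ is a subspace projecting onto both factors. If it is $K^2$, then $\mathfrak a$ is split. If not, it is a line spanned by some $\gamma=(\gamma_1,\gamma_2)\in\mathfrak a$ with $\gamma_iV_i=\mathfrak a_i$. Since $\gamma C$ contains the left-hand term, $\mathfrak a=\gamma C$.

(c) Split ideals are integrally closed. If $h\in{}^*(\gamma C)$, then $h/\gamma$ is weakly subintegral over $C$, and (a) applies. ∎

## 3. Weak normalization along a divisor

In this section $R$ is any Noetherian ring and $u\in R$ is a nonzerodivisor. Put $S=R[1/u]$, and let $W\subseteq S$ be the ring of elements weakly subintegral over $R$. Define $T_P$, $c(P)$ and $\Sigma$ as in the introduction. For a prime $P\ni u$ put
$$\lambda(P)=\operatorname{len}H^0_P(R_P/uR_P).$$

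### The crosses at a prime

Fix $P\ni u$, and write $(T,\mathfrak m)$ for $T_P$ and $c$ for $c(P)$. The ring $T$ is a complete Noetherian local ring with separably closed residue field. It is faithfully flat over $R_P$, and $\mathfrak m=PT$. Thus $u\in\mathfrak m$ is a nonzerodivisor of $T$, and $\dim T=\operatorname{ht}P\ge1$.

Let $U_1,\dots,U_c$ be the connected components of $U=\operatorname{Spec}T\setminus\{\mathfrak m\}$. For each $j$, choose a minimal prime $\mathfrak q_j\in U_j$ and a DVR $V_j$ dominating $T/\mathfrak q_j$. This gives local maps $\psi_j:T\to V_j$ with kernels $\mathfrak q_j$.

Embed the residue fields of the $V_j$, over $T/\mathfrak m$, in a single field $K$. Any extension of the residue field of a DVR is realized by an extension of DVRs [Mat, Theorem 29.1]. So we may assume that every $V_j$ has residue field $K$.

The *crosses at $P$* are the maps
$$(\psi_1,\psi_j):R\to T\to V_1\times_KV_j,$$
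for $2\le j\le c$ if $c\ge2$, and for $j=1$ if $c=1$. There are $\max\{1,c-1\}$ of them. Since $\psi_j(u)\ne0$, each such cross $\psi:R\to C$ extends to a map $\psi:S\to Q(C)$.

The next lemma says that one valuation on each connected component of $U$ is enough.

**Lemma 3.1.** *Let $f\in T[1/u]$ be weakly subintegral over $T_{\mathfrak q}$ for every $\mathfrak q\in U$. Suppose that one of the following holds:*

*(i) $\psi_j(f)\in V_j$ for all $j$, and these elements have the same residue in $K$;*

*(ii) $c=1$ and $\dim T\ge2$.*

*Then $f$ is weakly subintegral over $T$.*

*Proof.* **Step 1: $f$ is integral over $T$.** It suffices to prove this modulo each minimal prime $\mathfrak q$. Let $N$ be the normalization of $T/\mathfrak q$. Since $T$ is complete, $N$ is local and finite over $T$. Also $\dim N\ge1$, because $u\notin\mathfrak q$.

Suppose $\dim N\ge2$. Each height one prime $\mathfrak r$ of $N$ contracts to a point of $U$. So the image of $f$ is integral over $N_{\mathfrak r}$, and hence lies in $\bigcap_{\mathfrak r}N_{\mathfrak r}=N$.

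Suppose $\dim N=1$. Then $\{\mathfrak q\}$ is an irreducible component of $U$ that meets no other. So it is one of the $U_j$, and $\mathfrak q=\mathfrak q_j$. This is impossible in case (ii). In case (i), the ring $V_j\cap\operatorname{Frac}N$ contains the DVR $N$ but not $1/u$, so it equals $N$. Again the image of $f$ lies in $N$.

**Step 2: $B=T[f]$ is local.** By Step 1, $B$ is finite over $T$, so it is a finite product of local rings. The closed map $\pi:\operatorname{Spec}B\to\operatorname{Spec}T$ is bijective over $U$ by hypothesis. Hence $\pi^{-1}(U)\to U$ is a homeomorphism.

Let $B'$ be a local factor of $B$. Since $B\subseteq T[1/u]$, the element $u$ is a nonzerodivisor on $B'$. Therefore $\operatorname{Spec}B'$ meets $\pi^{-1}(U)$. The image of this intersection is a nonempty open and closed subset of $U$, so it contains some $U_j$. Distinct factors give disjoint subsets. In case (ii) there is therefore only one factor.

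In case (i), $\psi_j$ extends to $B\to V_j$. Its kernel is the unique prime over $\mathfrak q_j$, and this prime lies in $\operatorname{Spec}B'$. So the kernel of $B\to V_j\to K$ is the maximal ideal belonging to $B'$. But the maps $B\to V_j\to K$ are independent of $j$, since they agree on $T$ and on $f$. Again there is only one factor.

**Step 3.** The residue field of $B$ is finite over the separably closed field $T/\mathfrak m$, hence purely inseparable over it. Together with the hypothesis over $U$, this shows that $\pi$ is bijective with purely inseparable residue field extensions. ∎

**Proposition 3.2.**

*(a) If $P\in\Sigma$, then $\max\{1,c(P)-1\}\le\lambda(P)$. If moreover $\operatorname{ht}P=1$, then $c(P)\le\lambda(P)$. In particular, $\Sigma$ is contained in the finite set $\operatorname{Ass}(R/uR)$.*

*(b) An element $f\in S$ lies in $W$ if and only if $\psi(f)\in C$ for each cross $\psi:R\to C$ at each prime of $\Sigma$.*

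*(c) $\operatorname{Ass}_R(S/W)=\Sigma$.*

*Proof.* (a) Since $T$ is flat and $PT=\mathfrak m$, we have $\lambda(P)=\operatorname{len}H^0_{\mathfrak m}(T/uT)$. If $\dim T=1$, then $c$ is the number of minimal primes of $T$. The associativity formula then gives $c\le e(u;T)=\operatorname{len}(T/uT)=\lambda(P)$.

Now let $c\ge2$. Since $u$ is a nonzerodivisor, $T\subseteq\Gamma(U,\mathcal O)\subseteq T[1/u]$. Each element of $\Gamma(U,\mathcal O)/T$ is killed by a power of $\mathfrak m$. Let $e_j\in\Gamma(U,\mathcal O)$ be the idempotent of $U_j$, and put
$$L=(Te_1\oplus\dots\oplus Te_c)/T.$$
Then $L$ has finite length, and $L/\mathfrak mL$ has dimension $c-1$. Hence
$$\operatorname{len}(0:_Lu)=\operatorname{len}(L/uL)\ge c-1.$$
The module $(0:_Lu)$ is a finite length submodule of $u^{-1}T/T\cong T/uT$. Thus $c-1\le\lambda(P)$.

(b) Necessity follows from (W2) and Lemma 2.1(a).

Conversely, let $f\in S\setminus W$, and let $P$ be any prime minimal over $(W:_Rf)$. This ideal contains a power of $u$, so $u\in P$. By (W2), $f$ is weakly subintegral over $R_Q$ for every prime $Q\subsetneq P$, but not over $R_P$.

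Every point of $U$ contracts to such a $Q$. So $f$ is weakly subintegral over $T_{\mathfrak q}$ for all $\mathfrak q\in U$. By (W3) it is not weakly subintegral over $T$. Both conditions of Lemma 3.1 must therefore fail. The failure of (ii) says that $P\in\Sigma$. The failure of (i) says that $\psi(f)\notin C$ for some cross at $P$.

(c) The argument just given shows that $\operatorname{Ass}(S/W)\subseteq\Sigma$.

Let $P\in\Sigma$. By (W2) we may assume $R=R_P$. Put
$$D=\{f\in S:\ P^mf\subseteq R\text{ for some }m\}.$$
It suffices to show that $D\not\subseteq W$. If $\operatorname{ht}P=1$, then $1/u$ lies in $D$ and is not integral over $R$.

Suppose $c\ge2$. By flatness, $D\otimes_RT$ is the set of elements of $T[1/u]$ that some power of $\mathfrak m$ multiplies into $T$. So it contains $e_1$. If $D\subseteq W$, then $e_1$ is a $T$-linear combination of elements weakly subintegral over $T$, and so is weakly subintegral over $T$ itself. This is false, because $T[e_1]=Te_1\times T(1-e_1)$ has two maximal ideals. ∎

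## 4. Proofs of Theorems A and B

From now on $R=A[It,t^{-1}]$, $u=t^{-1}$ and $S=A[t,t^{-1}]$.

### Proof of Theorem A

Let $\varphi_1,\dots,\varphi_\nu$ be the restrictions to $A$ of the crosses at the primes of $\Sigma(I)$. Proposition 3.2(a) gives the inclusion $\Sigma(I)\subseteq\operatorname{Ass}G$ and the bound on $\nu$.

Condition 1 implies condition 2, because $\varphi({}^*(I^n))\subseteq{}^*(I^nC)=I^nC$ by Lemma 2.1(c). Condition 2 trivially implies condition 3.

Assume condition 3, and let $\psi:R\to C$ be a cross at a prime of $\Sigma(I)$. Since $I\subseteq uR$, we have $\psi(h)\in I^nC\subseteq\psi(u)^nC$. That is, $\psi(ht^n)\in C$. Proposition 3.2(b) gives $ht^n\in W$, and (W4) gives $h\in{}^*(I^n)$.

If $J$ is a parameter ideal of multiplicity $e\geq2$ in a Cohen–Macaulay local ring, then $G$ is a polynomial ring over $A/J$. It has a single associated prime $P$, which has height one in $R$, and $\lambda(P)=\operatorname{len}(A/J)=e$. Thus $c(P)\le e$ and $\nu\le e-1$.

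For sharpness, let $k$ be a field and take
$$A=k[[x_1,\dots,x_e,y_2,\dots,y_d]]/(x_ix_j:i\ne j),\qquad J=(x_1+\dots+x_e,\ y_2,\dots,y_d).$$
Here $A$ is Cohen–Macaulay of dimension $d$, and $e(J)=e$. A branch kills all but at most one of the $x_i$. So for each cross $\varphi$ of $A$ we can choose a pair $\{i,j\}$ such that $\varphi(x_m)=0$ for $m\ne i,j$.

Given at most $e-2$ crosses, these pairs form a disconnected graph on $\{1,\dots,e\}$. Let $E$ be a component, and put $h=\sum_{i\in E}x_i$. For each of the given crosses, $\varphi(h)$ is $0$ or $\varphi(x_1+\dots+x_e)$, so it lies in $JC$. However, $h$ fails the test in the quotient cross $k[[x_i,x_j]]/(x_ix_j)$ with $i\in E$ and $j\notin E$. Hence $h\notin{}^*J$. ∎

### Proof of Theorem B

By flatness, the kernel of each branch of each $\varphi_j$ is a minimal prime of $A$. So no such branch kills $I$. In both cases of Lemma 2.1(b) it follows that $(I^{n+1}C_j:IC_j)=I^nC_j$ for $n\ge1$. Theorem A now gives
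$$({}^*(I^{n+1}):I)={}^*(I^n)\qquad(n\ge1).\tag{2}$$

**Associated primes.** By (2), multiplication by generators of $I$ embeds $A/{}^*(I^n)$ in a direct sum of copies of $A/{}^*(I^{n+1})$. So the sets of associated primes increase.

By (W4), their union is $\operatorname{Ass}_A(S/W)$. Since $R$ is Noetherian, this is the set of contractions of the primes in $\operatorname{Ass}_R(S/W)=\Sigma(I)$. That set is finite, which proves part 2.

**The centres of the $\varphi_j$.** The module $S/W$ is graded. So each $P\in\Sigma(I)$ is homogeneous and has the form $P=(W:_Rht^n)$ with $n\ge1$. By (2),
$$It\not\subseteq P.\tag{3}$$
Let $\psi:R\to C$ be a cross at $P$, and choose $g\in I$ with $gt\notin P$. Then $\psi(gt)$ is a unit, so $IC=\psi(u)C$. Hence $at^m\in R$ lies in the centre of either branch if and only if $\psi(at^m)$ is a nonunit, that is, if and only if $at^m\in P$. Both branches have centre $P$.

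**Minimality.** Take any finite family of crosses of $A$, and suppose that $P\in\Sigma(I)$ is not the centre of any branch. We will find $n$ and $h\notin{}^*(I^n)$ with $\varphi(h)\in I^nC$ for every cross in the family. Crosses with $IC=C$ impose no condition, so we discard them. Every remaining branch has $v(I)>0$.

Write $P=(W:_Rf)$ with $f=ht^n$. By (3), there is a homogeneous $g\in R\setminus P$ that is a multiple of an element of $It$ and lies in every centre not contained in $P$. Replace $f$ by $g^Nf$ with $N$ large, and again write $f=ht^n$. We still have $P=(W:_Rf)$, so $n\geq1$ and $h\notin{}^*(I^n)$. We now also have $h\in I$. Each branch is of one of three kinds.

* It has $v(I)=\infty$. Then $v(h)=\infty$, since $h\in I$.
* Its centre $Q$ is not contained in $P$. Then $v(h)>nv(I)$, since $g\in Q$ and $N$ is large.
* Its centre $Q$ is strictly contained in $P$. Choose a homogeneous $at^m\in P\setminus Q$. Since $u\in Q$, we have $m\ge0$. Also $v(a)=mv(I)$ and $ah\in{}^*(I^{m+n})$. Hence $v(h)\ge nv(I)$.

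Thus the image of $h$ lies in $I^nV$ for every branch $A\to V$. If $IC$ is split, this gives $\varphi(h)\in I^nC$.

Suppose instead that $IC=\gamma C$ is invertible. For $m\geq0$ and $b\in I^m$, the element $bt^m$ lies in the centre of either branch exactly when $\varphi(b)/\gamma^m$ is a nonunit of $C$. So the two branches have the same centre $Q$. If $Q\not\subseteq P$, then $\varphi(h)/\gamma^n\in\mathfrak m_1\times\mathfrak m_2\subseteq C$. If $Q\subsetneq P$, choose $a$ as above. Then $\varphi(a)/\gamma^m$ is a unit of $C$, and $\varphi(ah)\in\gamma^{m+n}C$ by Theorem A. In both cases $\varphi(h)\in I^nC$. ∎

## 5. Proof of Theorem C

We use Serre's dimension inequality [Se, Ch. V, §B.6]: if $\mathfrak q,\mathfrak q'$ are primes of a regular local ring $\Lambda$ whose sum is primary to the maximal ideal, then $\dim\Lambda\le\operatorname{ht}\mathfrak q+\operatorname{ht}\mathfrak q'$.

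**The bound.** By (W2) and (W4) we may localize and assume that $(A,\mathfrak p)$ is regular local of dimension $d$. If $I=0$, then $d=0$ and there is nothing to prove. So let $I=(g_1,\dots,g_s)\ne0$.

By Theorem B there is $P\in\Sigma(I)$ lying over $\mathfrak p$. Let $\delta$ be the transcendence degree of $\kappa(P)$ over $A/\mathfrak p$. Since $R/P$ is a quotient of $G/\mathfrak pG$, we have $\delta\le\ell$.

By (3) we may assume $g_1t\notin P$. Since $u=g_1/(g_1t)$, the ring $R_P$ is a localization of $A[It]$. Sending $X_i$ to $g_it$ gives
$$R_P=\Lambda/\mathfrak b,$$
where $\Lambda$ is the localization of $A[X_1,\dots,X_s]$ at the preimage of $P$. The ring $\Lambda$ is regular of dimension $d+s-\delta$. The ideal $\mathfrak b$ is prime of height $s-1$, as one sees by tensoring $A[X]\to A[It]$ with $\operatorname{Frac}A$.

We claim that $\dim\Lambda\le2s-2$. If $\operatorname{ht}P=1$, then $\dim\Lambda=s\le2s-2$.

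Otherwise $c(P)\ge2$. Let $\Lambda'$ be the completed strict henselization of $\Lambda$. It is regular of the same dimension, and $T_P=\Lambda'/\mathfrak b\Lambda'$. By flatness, every minimal prime of $\mathfrak b\Lambda'$ has height $s-1$. Choose two of them in different connected components of the punctured spectrum of $T_P$. Their sum is primary to the maximal ideal, so Serre's inequality proves the claim.

Therefore $d\le s+\delta-2\le s+\ell-2$. Finally, $\ell\le s$.

**Sharpness.** Given $2\le\ell\le s$, put $r=\ell-1$ and $m=s-\ell$. Let $k$ be a field of characteristic different from $2$, and let
$$A=k[x_1,y_1,\dots,x_r,y_r,w_1,\dots,w_m].$$
The ideal $\mathfrak p$ generated by the variables has height $2r+m=s+\ell-2$. Define monomials
$$D=y_1x_1x_2\cdots x_r,\qquad g_0=Dx_1/y_1,\qquad g_i=Dy_i/x_i\quad(1\le i\le r),$$
and put
$$I=(g_0,\dots,g_r,\ w_1D,\dots,w_mD),\qquad h=Dg_2\cdots g_r.$$
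The ideal $I$ has $s$ generators. The relations
$$y_iD=x_ig_i,\qquad x_1D=y_1g_0,\qquad w_jD\in I,\qquad x_iDg_i=y_ig_0g_1\quad(i\ge2)$$
show that $\mathfrak ph\subseteq I^r$.

Let $C_0=k[[z]]\times_kk[[z]]$, $\zeta=(z,z)$ and $\varepsilon=(1,-1)$. Then $\varepsilon\notin C_0$, but $\varepsilon\zeta\in C_0$. Define $\varphi:A\to C_0$ by
$$x_i\mapsto\zeta,\qquad y_i\mapsto\varepsilon\zeta,\qquad w_j\mapsto0.$$
Every $g_i$ maps to $\zeta^{r+1}$. So $I^rC_0=\zeta^{r(r+1)}C_0$, which does not contain $\varphi(h)=\varepsilon\zeta^{r(r+1)}$. Hence $h\notin{}^*(I^r)$, and $\mathfrak p=({}^*(I^r):h)$ is an associated prime.

Since $D^2=g_0g_1$, the ideal $(g_0,\dots,g_r)$ is a reduction of $I$. So the analytic spread of $I_{\mathfrak p}$ is at most $\ell$. By the bound just proved, it equals $\ell$. ∎

For example, the three-generated ideal $I=(x_1^2x_2,\ y_1^2x_2,\ x_1y_1y_2)$ has a prime of height four associated to ${}^*(I^2)$.

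## 6. Proof of Theorem D

Let $h\in{}^*(I^n)$, and put $f=ht^n$ and $B=R[f]\subseteq S$. Then $B$ is graded and finite over $R$, and $\operatorname{Spec}B\to\operatorname{Spec}R$ is a homeomorphism. The minimal primes $Q$ of $uB$ correspond to the minimal primes $P$ of $uR$, and $B_Q=B_P$.

The $R_P$-module $B_P/R_P$ has finite length, and $u$ is a nonzerodivisor on $B_P$. The snake lemma gives
$$\operatorname{len}G_P=\operatorname{len}_{R_P}(B_P/uB_P)=[\kappa(Q):\kappa(P)]\cdot\operatorname{len}_{B_Q}(B_Q/uB_Q).$$
The extension $\kappa(Q)/\kappa(P)$ is purely inseparable. So its degree divides $q$, and $\kappa(Q)^q\subseteq\kappa(P)$.

Consider the inclusions
$$G_{\rm red}\subseteq B/\sqrt{uB}\subseteq\prod_Q\kappa(Q).$$
The image of $f^q$ lies in $\prod_P\kappa(P)$, which is the total ring of fractions of $G_{\rm red}$. It is weakly subintegral over $G_{\rm red}$ by (W2), so it lies in $G_{\rm red}$.

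Comparing degrees, we get $h^q=a+b$ with $a\in I^{nq}$ and $bt^{nq}\in\sqrt{uB}$. For some $m$, the element $b^mt^{nqm+1}$ lies in $B$, so $b^m\in\overline{I^{nqm+1}}$. Thus $\bar v_I(b)>nq$, that is, $b\in(I^{nq})_>$.

Conversely, suppose $h^q\in I^{nq}+(I^{nq})_>$, and put $f=ht^n$. Every ideal $\mathfrak a$ of a Noetherian ring satisfies $\mathfrak a_>\subseteq{}^*\mathfrak a$ [GV, Proposition 4.4]. So $f^q\in W$, and we are done if $q=1$.

If $q>1$, then $f$ is integral over $R$ and $p\in\sqrt I\subseteq\sqrt{uR}$. Let $\alpha,\beta$ be maps from $R[f]$ to a field that agree on $R$. If $\alpha(u)\ne0$, they agree on $f=h/u^n$. If $\alpha(u)=0$, the field has characteristic $p$, and $\alpha(f)^q=\beta(f)^q$ gives $\alpha(f)=\beta(f)$. By (W1), $f\in W$.

Finally, let $J$ be a parameter ideal of a $d$-dimensional local ring with residue field $k$. Parameters are analytically independent, so $G_{\rm red}=k[X_1,\dots,X_d]$, which is normal. For the unique minimal prime $P$ of $G$, the associativity formula gives $\operatorname{len}G_P=e(J)$. ∎

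**The exponent $q$ cannot be lowered in general.** Let $k$ have characteristic $p>0$, and let $q>1$ be a power of $p$. Take
$$A=k[[x,y,w]]/(w^q-xy^{q-1}),\qquad J=(x,y).$$
Then $e(J)=q$, and $w\in{}^*J$ because $w^q\in J^q$. The integral closure of $J$ is the maximal ideal $\mathfrak m$, and $\operatorname{gr}_{\mathfrak m}A$ is a domain. So $(J^m)_>=\mathfrak m^{m+1}$. Hence $w^m\notin J^m+(J^m)_>$ for $1\le m<q$.

## 7. Arcs and modules

A $k$-homomorphism $A\to C_0=k[[z]]\times_kk[[z]]$ is a pair of arcs $(\rho_1,\rho_2)$ through the same point. Since $C_0=k[[z]]\cdot(1,1)+z\,k[[z]]^{\oplus2}$, we have
$$IC_0=\sum_{g\in I}k[[z]]\,(\rho_1(g),\rho_2(g))+z\big(\rho_1(I)k[[z]]\oplus\rho_2(I)k[[z]]\big).$$
Membership in this module is exactly the relative closure condition of [GV]. The next statement therefore contains [GV, Theorem 5.9]. It also gives, over algebraically closed fields, a test of the kind announced in [Br].

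**Proposition 7.1.** *Let $k$ be algebraically closed of any characteristic. Let $A$ be a Noetherian $k$-algebra such that $A/I$ is finitely generated over $k$. Then $h\in{}^*I$ if and only if $\varphi(h)\in IC_0$ for every $k$-homomorphism $\varphi:A\to C_0$.*

*Proof.* Necessity is part of Theorem A.

For sufficiency we use the following form of curve selection. Let $B$ be a Noetherian $k$-algebra, $u\in B$ a nonzerodivisor, and $\alpha:B\to k$ a $k$-homomorphism with $\alpha(u)=0$. Then $\alpha$ lifts to $\tilde\alpha:B\to k[[z]]$ with $\tilde\alpha(u)\ne0$. To see this, complete at $\ker\alpha$ and extend $u$ to a system of parameters. Divide by a one-dimensional prime containing the other parameters, and normalize.

Let $h\notin{}^*I$, and put $f=ht$. Note that $G$ is finitely generated over $k$.

Suppose $f$ is not integral over $R$. Then $g=1/f$ is a nonunit of $B=R[g]\subseteq S[1/f]$. Since $u=gh$, the ring $B/gB$ is a nonzero quotient of $G$, so it has a $k$-point $\alpha$. Then
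$$\operatorname{ord}\tilde\alpha(h)<\operatorname{ord}\tilde\alpha(u)\le\operatorname{ord}\tilde\alpha(I),$$
so $h$ fails the test for $\varphi=(\tilde\alpha,\tilde\alpha)$.

Suppose $f$ is integral, and let $B=R[f]$. By (W1), the element $f\otimes1-1\otimes f$ of $B\otimes_RB$ is not nilpotent. It is killed by $u$, so it is not nilpotent in the finitely generated $k$-algebra $(B\otimes_RB)/(u)$ either. The Nullstellensatz gives $\alpha,\beta:B\to k$ that kill $u$, agree on $R$, and differ on $f$. The map $\psi=(\tilde\alpha,\tilde\beta)$ sends $R$ into $C_0$, but $\psi(f)\notin C_0$. Hence $\psi(h)\notin\psi(u)C_0\supseteq IC_0$. ∎

For a submodule $M$ of $F=A^r$, let ${}^*M$ be the set of $h\in F$ that are weakly subintegral over the Rees algebra $A[M]\subseteq\operatorname{Sym}F$. For a cross $\varphi:A\to C$, write $MC$ for the submodule of $C^r$ generated by $\varphi(M)$.

**Corollary 7.2.** *Let $A$ be Noetherian and $M\subseteq A^r$. Then $h\in{}^*M$ if and only if $\varphi(h)\in MC$ for every cross $\varphi:A\to C$. A finite family of crosses, independent of $h$, suffices.*

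*Proof.* Put $A'=\operatorname{Sym}F$ and $I=MA'$. Taking homogeneous components in (1) shows that ${}^*M=F\cap{}^*I$.

The extensions of a cross $\varphi:A\to C$ to $A'$ correspond to the linear forms $\theta:C^r\to C$. Such an extension sends $h$ to $\theta(\varphi(h))$ and extends $I$ to $\theta(MC)$. So both assertions follow from Theorem A for $I\subseteq A'$, by restricting its crosses to $A$, once we prove the following:

*If $N\subseteq C^r$ is a submodule and $x\in C^r\setminus N$, then $\theta(x)\notin\theta(N)$ for some linear form $\theta$.*

Let $\gamma\in C$ be a pair of uniformizers. It is a nonzerodivisor, and $C/\gamma C$ has length two. So $C$ is Gorenstein of dimension one. By Krull's intersection theorem, $x\notin N+\gamma^mC^r$ for some $m$. The Artinian local ring $C/\gamma^mC$ is self-injective, so some linear map
$$C^r/(N+\gamma^mC^r)\to C/\gamma^mC$$
is nonzero on $x$. Lift it to $\theta:C^r\to C$. Then $\theta(N)\subseteq\gamma^mC$ and $\theta(x)\notin\gamma^mC$. ∎

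## References

[Br] H. Brenner, *Continuous solutions to algebraic forcing equations*, arXiv:math/0608611.

[Ci] C. Ciupercă, *Weak normalization in graded extensions and weak subintegral closure of ideals*, www.ndsu.edu/pubweb/~ciuperca/new-subintegral-web2.pdf.

[EH] N. Epstein and M. Hochster, *Continuous closure, axes closure, and natural closure*, Trans. Amer. Math. Soc. 370 (2018); arXiv:1106.3462.

[GV] T. Gaffney and M. A. Vitulli, *Weak subintegral closure of ideals*, Adv. Math. 226 (2011); arXiv:0708.3105. Numbering follows the arXiv version.

[Ha] R. Hartshorne, *Complete intersections and connectedness*, Amer. J. Math. 84 (1962), 497–508.

[HS] C. Huneke and I. Swanson, *Integral Closure of Ideals, Rings, and Modules*, Cambridge University Press, 2006.

[Kn] P. Kohn, *Ideals generated by three elements*, Proc. Amer. Math. Soc. 35 (1972), 55–58.

[Ko] J. Kollár, *Variants of normality for Noetherian schemes*, Pure Appl. Math. Q. 12 (2016); arXiv:1506.08738.

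[Man] M. Manaresi, *Some properties of weakly normal varieties*, Nagoya Math. J. 77 (1980), 61–74.

[Mat] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[Mc] S. McAdam, *Asymptotic Prime Divisors*, Lecture Notes in Math. 1023, Springer, 1983.

[Re] D. Rees, *Valuations associated with ideals (II)*, J. London Math. Soc. 31 (1956), 221–228.

[RRS] L. Reid, L. G. Roberts and B. Singh, *On weak subintegrality*, J. Pure Appl. Algebra 114 (1996), 93–109.

[Se] J.-P. Serre, *Local Algebra*, Springer, 2000.

[VL] M. A. Vitulli and J. V. Leahy, *The weak subintegral closure of an ideal*, J. Pure Appl. Algebra 141 (1999), 185–200.
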